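# Credit, Land Speculation, and Growth under Aggregate Risk: A Sharp Threshold for the Necessity of Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines when land speculation is unavoidable in a growing economy with aggregate Markov shocks. The framework covers the Hirano–Stiglitz credit economy and overlapping generations exchange economies. Apart from a knife edge, land retains a non-negligible value in every equilibrium, however small its rents, if and only if rents *capped by the size of the economy* have infinite present value at the prices of the landless economy. Under gross substitutes, a second condition decides whether that value contains a bubble. Together these give a necessary and sufficient condition for every equilibrium to be bubbly. Without risk, it reduces to the Hirano–Toda condition $R<G_d<G$. With risk, their condition read in expectations is not sufficient, and the price–rent ratio can explode almost surely without a bubble. Relaxing land collateral past our threshold forces growth below its landless rate, and the fall can be discontinuous.

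## Section 1. Introduction

Credit booms that flow into real estate tend to be followed by slow productivity growth (Müller and Verner 2024). Hirano and Stiglitz (2024) offer an explanation. Better collateral raises the price of land, and land then absorbs net worth that would have financed the sector that drives growth.

Their model leaves a basic question open. When productivity gains spill over to real estate only imperfectly, rents shrink relative to the economy. They construct a path on which land nevertheless stays expensive. But could the economy equally well follow a path with cheap land and fast growth? If so, slow growth is a coordination failure. If not, it is a consequence of credit policy.

For economies without aggregate risk, the Bubble Necessity Theorem of Hirano and Toda (2025a) addresses this kind of question. Let $R$, $G$ and $G_d$ be the gross interest rate, growth rate and rent growth rate in the absence of trade in land. If $R<G_d<G$, every equilibrium has a non-negligible bubble. The reason is that cheap land would leave the interest rate near $R$, and at that rate rents have infinite present value.

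That argument fails under risk, and so does its conclusion. An infinite expected present value may come from rare histories in which rents outgrow the economy. On those histories buyers cannot pay the present value, and discount rates or growth adjust instead. We show that the right test is the present value of the *smaller* of rents and the size of the economy.

There are three main results. Proposition 2 gives the threshold above which land is non-negligible in all equilibria, sunspot equilibria included. It also finds the lowest equilibrium price below the threshold, up to its exact exponent. Proposition 4 gives a necessary and sufficient condition for bubbles to be unavoidable. Proposition 5 translates the threshold into a critical collateral value of land and gives its effect on growth. All proofs are in the Appendix.

## Section 2. The basic model: endogenous growth with land and aggregate risk

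### 2.1 The basic environment

We add shocks to the small open economy of Hirano and Stiglitz (2024). A state $s_t$ follows a finite irreducible Markov chain with transition matrix $\pi$. Information $\mathcal F_t$ may include sunspots, provided that $\Pr(s_{t+1}=s'\mid\mathcal F_t)=\pi(s_t,s')$.

Agents live for two periods, are risk neutral, and consume when old. With capital $K_t$, the productive sector yields $A(s_t)K_t$. The young receive the share $1-\alpha$ as wages. Capital depreciates fully and earns $R^c_t=\alpha A(s_t)$. One unit of land has price $P_t$ and pays the rent

$$D_t=Z_tK_t^{\psi},\qquad Z_{t+1}=\zeta(s_t,s_{t+1})Z_t,\tag{1}$$

where $Z_0>0$, $\zeta>0$ and $0<\psi\le1$. The benchmark of Hirano and Stiglitz has $\psi=\zeta=1$. Their Appendix O3 considers imperfect spillovers, $\psi<1$.

A fraction $\eta$ of the young are entrepreneurs, and only they can hold capital and land. They can pledge a fraction $\theta(s_t)$ of the realized return on capital and a fraction $\theta^x(s_t)<1$ of the realized payoff $P_{t+1}+D_{t+1}$ on land. Lenders require the expected gross return $1+r(s_t)$. Writing $\bar R(s)=E[R^c_{t+1}\mid s_t=s]$, we assume $\theta\bar R<1+r<\bar R$ in every state.

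### 2.2 The behavior of entrepreneurs

Entrepreneurs borrow to the limit. Their expected leveraged return on capital is

$$\lambda=\frac{(1-\theta)\bar R}{1-\theta\bar R/(1+r)}>1+r.$$

Capital stays positive in equilibrium: without it there would be no wages or rents, land would be worthless, and the preceding generation would have bought only capital. Both assets are therefore held, and their leveraged returns are equal. This gives

$$P_t=\frac{E_t[P_{t+1}+D_{t+1}]}{R^x(s_t)},\qquad \frac1{R^x}=\frac{\theta^x}{1+r}+\frac{1-\theta^x}{\lambda}.\tag{2}$$

Net worth not used for the down payment on land is leveraged into capital:

$$K_{t+1}=a(s_t)K_t-b(s_t)P_t,\qquad a=\frac{\eta(1-\alpha)A}{1-\theta\bar R/(1+r)},\qquad b=\frac{(1-\theta^x)R^x}{(1-\theta)\bar R}.\tag{3}$$

We call (1)–(3) the *credit economy*.

### 2.3 Aggregate dynamics

Our results hold for a larger class of economies. Define

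$$p_t=P_t/K_t,\qquad z_t=D_t/K_t,\qquad y_t=p_t+z_t.$$

We call $z_t$ the rent share. An **equilibrium** is an adapted process with $0\le p_t<\bar p(s_t)$ that satisfies (1) and

$$K_{t+1}=\Gamma(p_t)K_t,\qquad P_t=E_t\big[m(p_t,y_{t+1})(P_{t+1}+D_{t+1})\big].\tag{4}$$

The finite bound $\bar p(s)$ is the most that buyers can pay. The functions $\Gamma$ and $m$ also depend on the transition $(s_t,s_{t+1})$, which we suppress. With $M=m\Gamma$ and $H=\zeta\Gamma^{\psi-1}$, the system becomes

$$p_t=E_t[M(p_t,y_{t+1})\,y_{t+1}],\qquad z_{t+1}=H(p_t)z_t.\tag{5}$$

**Assumption 1.** The functions $m$ and $\Gamma$ are continuous and positive for $0\le p<\bar p(s)$ and $y\ge0$. They satisfy $m\le m(0,0)$ and $\Gamma\le\Gamma(0)$.

**Assumption 2.** As $p\uparrow\bar p(s)$, $\sup_y m(p,y)\Gamma(p)^\psi\to0$.

Sections 4 and 5 also use a gross substitutes condition.

**Assumption 3.** The functions $\Gamma$ and $m$ are nonincreasing in their arguments, and $m(p,y)y$ is nondecreasing in $y$. For some $k>0$, $e^{kp}M(p,y)$ is nonincreasing in $p$.

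The credit economy satisfies all three, with $m=1/R^x$, $\Gamma=a-bp$ and $\bar p=a/b$.

A second example is the *exchange economy*. The scale $K_t$ grows at an exogenous rate $\Gamma(s_t,s_{t+1})$, and $\psi=1$. The young and the old have positive endowments $e_1(s_t)K_t$ and $e_2(s_t)K_t$. With discount factor $\beta$ and constant relative risk aversion $\sigma>0$,

$$m=\beta\left(\frac{e_1(s_t)-p}{\Gamma\,(e_2(s_{t+1})+y)}\right)^{\sigma},\qquad \bar p=e_1.$$

Assumptions 1 and 2 always hold here. Assumption 3 holds if $\sigma\le1$.

As in Hirano and Stiglitz (2024, Appendix O4) and Hirano and Toda (2025b), we value rents with the buyer's discount factor $m_{t+1}=m(p_t,y_{t+1})$. Iterating (4) gives

$$P_0=\sum_{t\ge1}E_0[m_1\cdots m_tD_t]+B_0,\qquad B_0=\lim_{T\to\infty}E_0[m_1\cdots m_TP_T].$$

The equilibrium has a **bubble** if $B_0>0$. Our conclusions about price levels, uniqueness and growth do not depend on this convention.

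## Section 3. When is land speculation unavoidable?

Let $m^0=m(0,0)$, $G=\Gamma(0)$ and $G_d=\zeta G^\psi$. These are the discount factor and the growth factors of capital and rents when land has no value. We call this the *landless economy*. For $\gamma\in[0,1]$ define

$$\Lambda(\gamma)=\text{spectral radius of }\Big[\pi(s,s')\,m^0\,G^{1-\gamma}G_d^{\gamma}\Big]_{s,s'},\qquad \Lambda_{\min}=\min_{0\le\gamma\le1}\Lambda(\gamma).\tag{6}$$

The endpoints are familiar. The inequality $\Lambda(0)>1$ is the stochastic version of $R<G$. The inequality $\Lambda(1)>1$ is the stochastic version of $R<G_d$, and it makes the present value of rents infinite. Without risk, the minimum is attained at an endpoint. With risk, it can be interior.

**Proposition 1 The present value of capped rents**

*Let $K^0_T$ and $D^0_T$ be capital and rents in the landless economy. Then*

$$\lim_{T\to\infty}\frac1T\log E_0\big[m^0_1\cdots m^0_T\min\{K^0_T,D^0_T\}\big]=\log\Lambda_{\min}.$$

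Thus the stream $\min\{K^0_t,D^0_t\}$ has infinite present value if $\Lambda_{\min}>1$, and finite present value if $\Lambda_{\min}<1$. The next result shows that this number governs the equilibrium set.

**Proposition 2 The threshold for land speculation**

*Under Assumptions 1 and 2, an equilibrium exists from every initial condition.*

*(2-i) If $\Lambda_{\min}>1$, there is a constant $c>0$ such that, in every equilibrium and from every initial condition, $p_t\ge c$ whenever $z_t\le1$.*

*(2-ii) If $\Lambda_{\min}<1$, choose $\gamma\in(0,1]$ with $\Lambda(\gamma)<1$. There is a constant $C$ such that, from every initial condition, some equilibrium has no bubble and satisfies $p_t\le Cz_t^\gamma$ at all dates.*

*(2-iii) Let $\Lambda_{\min}<1$ and $\gamma^*=\sup\{\gamma\in[0,1]:\Lambda(\gamma)<1\}$. Let $\underline p(s,z)$ be the infimum of $p_0$ over equilibria starting from $(s,z)$. Then*

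$$\lim_{z\to0}\frac{\log\underline p(s,z)}{\log z}=\gamma^*.$$

There are therefore three kinds of economy when rents are small.

- If $\Lambda(1)<1$, the lowest price has elasticity one in rents, as in the Gordon formula.
- If $\Lambda_{\min}<1<\Lambda(1)$, the elasticity is $\gamma^*\in(0,1)$. Land is valued mainly for the chance that rents become large.
- If $\Lambda_{\min}>1$, the price does not fall to zero with rents at all.

The middle case is the new one. Rents have infinite present value at landless prices, yet there is a bubbleless equilibrium in which the value of land vanishes with the rent share.

## Section 4. Uniqueness and the necessity of bubbles

Call an equilibrium **speculative** if $p_t$ is bounded below by a positive constant at all dates. For the next statement we also allow $z_0=0$, in which case land is a pure bubble.

**Proposition 3 The speculative equilibrium**

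*Suppose Assumptions 1–3 hold and $\Lambda(0)>1$. From each $(s_0,z_0)$ there is exactly one speculative equilibrium. It has the form $p_t=p^S(s_t,z_t)$, where $\inf p^S>0$. As $z\to0$, $p^S(s,z)$ converges to $p^B(s):=p^S(s,0)$.*

By (5), the matrix

$$q^B(s,s')=\pi(s,s')\,M\big(p^B(s),p^B(s')\big)\frac{p^B(s')}{p^B(s)}\tag{7}$$

is stochastic. It weights each state by its contribution to the value of land. Let $\kappa$ be the stationary mean of $\log H(p^B(s))$ under $q^B$. This is the value-weighted trend of the rent share.

**Proposition 4 A necessary and sufficient condition for bubble necessity**

*Suppose Assumptions 1–3 hold.*

*(4-i) If $\Lambda(0)<1$, no equilibrium has a bubble.*

*(4-ii) If $\Lambda_{\min}<1<\Lambda(0)$, a bubbleless equilibrium exists. Moreover $\kappa<0$, and the speculative equilibrium has a bubble when $z_0$ is small.*

*(4-iii) If $\Lambda_{\min}>1$, the speculative equilibrium is the only equilibrium. If $\kappa<0$, it has a bubble when $z_0$ is small. If $\kappa>0$, it has no bubble for any $z_0>0$.*

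*Hence, outside the knife edges $\Lambda_{\min}=1$ and $\kappa=0$, every equilibrium has a bubble for all small $z_0>0$ if and only if*

$$\Lambda_{\min}>1\quad\text{and}\quad\kappa<0.\tag{8}$$

In an exchange economy without risk, $\Lambda_{\min}=\min\{G,G_d\}/R$ with $R=1/m^0$, and $\kappa=\log(G_d/G)$. Condition (8) is then exactly $R<G_d<G$.

## Section 5. Credit expansions and long-run growth

Return to the credit economy and let $\theta^x$ be the same in all states. By (2), raising $\theta^x$ lowers $R^x$, and by (3) it leaves $a$ unchanged. So $\Lambda_{\min}$ is continuous and strictly increasing in $\theta^x$. Suppose it crosses one at $\theta^*\in(0,1)$.

Let $\bar g$ be the stationary mean of $\log a(s)$. This is the growth rate of the landless economy, and no equilibrium grows faster.

**Proposition 5 The critical collateral value of land**

*(5-i) Let $\theta^x<\theta^*$, and suppose $\log(G_d/G)$ has negative stationary mean. There is a bubbleless equilibrium in which $t^{-1}\log K_t\to\bar g$, with probability tending to one as $z_0\to0$.*

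*(5-ii) Let $\theta^x>\theta^*$. The equilibrium is unique. There is $\Delta>0$, independent of initial conditions, such that $\limsup t^{-1}\log K_t\le\bar g-\Delta$ almost surely.*

*(5-iii) If $\Lambda(0)>1$ at $\theta^*$, one $\Delta>0$ works for all $\theta^x$ in a right neighborhood of $\theta^*$.*

When the hypotheses of (5-i) and (5-iii) both hold, the best attainable growth rate therefore jumps down at $\theta^*$. Below the threshold, slow growth can be avoided by coordinating on cheap land. Above it, no beliefs sustain the landless growth rate.

*Example 1: the present value test fails.* Let $\alpha=1/3$, $A=6$, $\eta=1/2$, $\theta=r=0$ and $\psi=1$. Then $G=a=2$ and $R^x=2/(1+\theta^x)$. Let $\zeta$ be i.i.d., equal to $4$ with probability $1/5$ and to $1/16$ otherwise. The rent share falls to zero exponentially, both almost surely and in expectation. We have

$$\Lambda(\gamma)=(1+\theta^x)\left(\tfrac15\,4^\gamma+\tfrac45\,16^{-\gamma}\right),\qquad \Lambda_{\min}=\Lambda(\tfrac12)=\tfrac35(1+\theta^x).$$

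Expected rent growth is $E[G_d]=1.7$, so $R^x<E[G_d]<G$ as soon as $\theta^x>3/17$. The true threshold is $\theta^*=2/3$.

For $3/17<\theta^x<2/3$ there is a bubbleless equilibrium whose growth factor converges to $2$. Here $\gamma^*<1$, and Lemma 2 below gives $P_t/D_t\ge cz_t^{\gamma-1}$ for any $\gamma\in(\gamma^*,1)$ once $z_t\le1$. The price–rent ratio thus explodes exponentially, almost surely, although the price equals the present value of rents.

For $\theta^x>2/3$ the equilibrium is unique. Since $p_t\to p^B$, its growth factor converges to $R^x<1.2$.

*Example 2: expensive land without a bubble.* Modify Example 1 so that $A=22$ in the state reached with $\zeta=4$, and $A=2$ in the other state. Mean productivity is still $6$, and $\Lambda(0)=1+\theta^x$. Take any $\theta^x>0$.

By (5), $p^B(s)$ is proportional to $A(s)$. Hence $\kappa=E[A\log\zeta]/E[A]=\frac15\log4>0$, and Jensen's inequality gives $\Lambda(\gamma)\ge(1+\theta^x)e^{\gamma\kappa}>1$. The equilibrium is unique and land never becomes negligible, while the rent share tends to zero almost surely. Still there is no bubble, because rents are high in the states that carry most of the value.

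## Section 6. Discussions

### Discussion 1. Taxes

Consider a tax in the credit economy whose proceeds go to workers. A proportional tax on rents, at any rate below 100 percent, only rescales $z_0$. It changes neither $\Lambda$ nor $\kappa$, so it cannot move the threshold. A tax at rate $\tau$ on the whole payoff $P+D$ multiplies $\Lambda$ by $1-\tau$. It restores a bubbleless equilibrium if $(1-\tau)\Lambda_{\min}<1$, and excludes all bubbles if $(1-\tau)\Lambda(0)<1$.

### Discussion 2. Long-lived agents

The proof of (2-i) uses only the two local inequalities (A.4), so it reaches beyond overlapping generations. Take finitely many infinitely lived agents with logarithmic utility and positive endowments $e_i(s_t)K_t$, with $K_t$ exogenous. They cannot borrow or sell land short.

Agent $i$ consumes between $e_iK_t-P_t$ and $e_iK_t+P_t+D_t$. Her Euler inequality therefore gives

$$p_t\ge\beta\,(e_i(s_t)-p_t)\,E_t\left[\frac{y_{t+1}}{e_i(s_{t+1})+y_{t+1}}\right].$$

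Choose any agent $i(s)$ for each state. Then (A.4) holds, and so does (2-i), with $m^0G=\beta e_{i(s)}(s)/e_{i(s)}(s')$.

### Discussion 3. Related literature

The credit economy and its crowding-out mechanism are due to Hirano and Stiglitz (2024, 2025). The 2024 paper studies imperfect spillovers locally and without shocks, and discusses risk informally.

The idea that bubbles can be necessary goes back to Wilson (1981) and Tirole (1985). The closest result is Hirano and Toda (2025a). They allow nonstationary preferences and endowments, which we do not, but have no aggregate risk. Pham and Toda (2026) correct Tirole's statement and show why small initial dividends are needed when capital is endogenous. Their counterexample works through a collapse of capital, whereas Example 1 has full growth and arbitrarily small initial rents. Hirano, Jinnai, and Toda (2022) find a leverage threshold in an economy with only idiosyncratic risk.

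Hirano and Toda (2025b) prove land overvaluation under aggregate risk. In their model the land price is a fixed fraction of wages, so the question whether land can become negligible does not arise. Hirano, Kishi, and Toda (2025) study a bubble that ends with a random change of regime. Bloise and Citanna (2019) obtain bubbles under limited commitment when assets are scarce. The role of the dominant root $\Lambda(0)$ is known from Aiyagari and Peled (1991). To our knowledge, the threshold $\Lambda_{\min}$, the exponent $\gamma^*$ and condition (8) are new.

Several tools are borrowed. A minimum of fractional moments over $[0,1]$ governs random walks on trees in Lyons and Pemantle (1992), and Proposition 1 is a Chernoff-type estimate. Assumption 1 plays the role of the Kolmogorov–Petrovskii–Piskunov condition for traveling fronts. The eigenvector change of measure is standard; see Hansen and Scheinkman (2009). Formula (A.8) is a stochastic form of the dividend-yield criterion of Montrucchio (2004). Our uniqueness proof adapts the price-ratio argument used for Tirole's model by Pham and Toda (2026).

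## Conclusion

Under aggregate risk, credit makes land speculation unavoidable when rents that the economy can actually capitalize have infinite present value. Whether the resulting price is a bubble is a separate question, settled by the value-weighted trend of the rent share. The loss of growth occurs in either case, and a rising price–rent ratio does not distinguish between them.

We have not settled the knife edges $\Lambda_{\min}=1$ and $\kappa=0$. The converse (2-ii) relies on Assumption 1, which excludes economies where land raises investment. We also do not treat the closed economy with money.

## Appendix

Throughout, $c$ and $C$ are positive constants that may change from line to line. They do not depend on the equilibrium, the date or the initial condition. Write $M^0=m^0G$, $\xi=\log(G_d/G)=\log H(0)$, $S_t=\xi_1+\dots+\xi_t$ and $x_t=\log z_t$.

### A1. Preliminaries

Let $h_\gamma>0$ be the right Perron eigenvector of the matrix in (6). Then

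$$q_\gamma(s,s')=\frac{\pi(s,s')M^0e^{\gamma\xi}\,h_\gamma(s')}{\Lambda(\gamma)h_\gamma(s)}\tag{A.1}$$

is stochastic. By the formula for the derivative of a simple eigenvalue, the stationary mean of $\xi$ under $q_\gamma$ is $\Lambda'(\gamma)/\Lambda(\gamma)$. By Hölder's inequality, $\log\Lambda$ is convex.

Suppose $\nu$ minimizes $\Lambda$ on $[\gamma,1]$, and put $v=\Lambda'(\nu)/\Lambda(\nu)$. The first-order conditions are

$$(\gamma-\nu)v\ge0,\qquad(1-\nu)v\ge0.\tag{A.2}$$

Since $MH^\gamma=m\,\Gamma^{1-\gamma(1-\psi)}\zeta^\gamma$, Assumption 1 gives

$$MH^\gamma\le M^0e^{\gamma\xi}\qquad(0\le\gamma\le1).\tag{A.3}$$

We also use the Poisson equation. If $q$ is an irreducible stochastic matrix and a function $\varphi(s,s')$ has stationary mean $v$, there is $u$ with $\sum_{s'}q(s,s')[\varphi(s,s')+u(s')]=v+u(s)$.

**Lemma 1.** *Let $q$, $\varphi$ and $v$ be as above, and let $(s_t,x_t)$ be adapted. Suppose that, uniformly as $x_t\to-\infty$, the conditional law of $s_{t+1}$ tends to $q(s_t,\cdot)$ and $x_{t+1}-x_t-\varphi(s_t,s_{t+1})$ tends to zero.*

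*(a) If $v<0$, the probability that $x_t\le x_0/2+vt/4$ for all $t$ tends to one as $x_0\to-\infty$.*

*(b) If $v>0$, then $\limsup x_t>-\infty$ almost surely.*

*Proof.* Choose $\bar x$ so that, when $x_t\le\bar x$, the increment of $x_t+u(s_t)$ is bounded and has conditional mean within $|v|/2$ of $v$. Let $N_t$ be the sum of the centered increments over dates with $x_t\le\bar x$. It is a martingale with bounded increments.

By Azuma's inequality and a union bound, the event that $N_t\le|x_0|/4+|v|t/4$ for all $t$ has probability tending to one. If $v<0$ and $|x_0|$ is large, induction on this event gives $x_t\le x_0/2+vt/4\le\bar x$. This proves (a).

For (b), note that $N_t/t\to0$ almost surely. If $x_t\le\bar x$ from some date on, it follows that $x_t\to+\infty$, a contradiction. ∎

### A2. Proof of Proposition 1

The expectation equals $K_0E_0[M^0_1\cdots M^0_T\min\{1,z_0e^{S_T}\}]$. Let $\nu$ minimize $\Lambda$ on $[0,1]$. The inequality $\min\{1,z\}\le z^\nu$ gives the upper bound.

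For the lower bound, let $Q$ be the law of the chain $q_\nu$. By (A.1), the expectation is

$$K_0\Lambda(\nu)^T\,E^Q\left[\frac{h_\nu(s_0)}{h_\nu(s_T)}e^{-\nu S_T}\min\{1,z_0e^{S_T}\}\right].$$

Apply Jensen's inequality and use $S_T/T\to v$ in $L^1(Q)$. The lower exponential rate is at least $\log\Lambda(\nu)+\min\{-\nu v,(1-\nu)v\}$. The last term is nonnegative by (A.2). ∎

### A3. A lower bound for all equilibria

**Lemma 2.** *Let $\gamma\in[0,1]$, and suppose $\Lambda>1$ on $[\gamma,1]$. Then every equilibrium satisfies $p_t\ge cz_t^\gamma$ whenever $z_t\le1$.*

*Proof.* Let $\nu$ minimize $\Lambda$ on $[\gamma,1]$. Put $\ell=\log\Lambda(\nu)>0$, $\varepsilon=\ell/4$, $h=h_\nu$ and $q=q_\nu$.

*Step 1: local inequalities.* Choose $\delta_1\le1$, with $0<\delta_1<\min\bar p$, such that $M\ge e^{-\varepsilon}M^0$ and $|\log H-\xi|\le\varepsilon$ for $p,y\le\delta_1$.

If $p_t\le\delta_1$ and $z_t\le1$, then $y_{t+1}$ lies in a fixed compact interval, on which $M(p_t,\cdot)$ has a uniform positive lower bound. So there is $\delta\in(0,\delta_1]$ such that, at all such dates,

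$$p_t\ge e^{-\varepsilon}E_t\big[M^0\min\{y_{t+1},\delta\}\big],\qquad|x_{t+1}-x_t-\xi_{t+1}|\le\varepsilon.\tag{A.4}$$

*Step 2: change of measure.* Take a date at which $y_t<\delta$. Relabel it $0$ and condition on the information then available. Let

$$w_t=\log\min\{y_t,\delta\},\qquad\tau=\inf\{t:y_t\ge\delta\},\qquad n=\min\{\tau,T\}.$$

Let $Q$ have density $\prod_{t\le T}q(s_{t-1},s_t)/\pi(s_{t-1},s_t)$ on $\mathcal F_T$. Under $Q$, the state is Markov with matrix $q$.

For $t<\tau$, (A.4) applies and $w_t\ge\log p_t$. By (A.1) and Jensen's inequality,

$$w_t\ge\ell-\varepsilon+E^Q_t\big[w_{t+1}-\nu\xi_{t+1}+\log h(s_t)-\log h(s_{t+1})\big].$$

All terms are bounded up to time $n$, because $y_t\ge z_t$. Summing gives

$$w_0\ge E^Q[w_n+(\ell-\varepsilon)n-\nu S_n]-C.$$

By (A.4), $x_0\le x_n-S_n+\varepsilon n$. By the Poisson equation, $S_t$ differs by at most a constant from $vt+N_t$, where $N$ is a $Q$-martingale with bounded increments and $N_0=0$. Optional stopping now yields

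$$w_0-\gamma x_0\ge E^Q\Big[w_n-\gamma x_n+\big(\ell-2\varepsilon+(\gamma-\nu)v\big)n\Big]-C.\tag{A.5}$$

*Step 3: bounding the right side.* By (A.2), the coefficient of $n$ is positive. On $\{\tau\le T\}$ we have $w_n=\log\delta$. Also $x_n\le C$, by (A.4) at date $\tau-1$. The bracket in (A.5) is therefore at least $-C$ on this event.

On $\{\tau>T\}$ we have $w_T\ge x_T$ and $x_T\ge x_0+(v-\varepsilon)T+N_T-C$. The bracket is then at least

$$\big(\ell-3\varepsilon+(1-\nu)v\big)T-|x_0|-|N_T|-C\ \ge\ \varepsilon T-|x_0|-|N_T|-C.$$

By Azuma's inequality, the expected negative part of the last expression tends to zero as $T\to\infty$. Hence $w_0-\gamma x_0\ge-C$, where $C$ does not depend on $x_0$.

*Step 4: conclusion.* We have shown that $\min\{y_t,\delta\}\ge c\min\{z_t,1\}^\gamma$ at every date. If $z_t\le1$ and $p_t\le\delta_1$, substituting this into (A.4) gives $p_t\ge cz_t^\gamma$. If $p_t>\delta_1$, the claim is immediate. ∎

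### A4. Existence and proof of Proposition 2

Index by $n$ the finite histories of states that have positive probability, and write $n'$ for a successor of $n$. Given an array of prices, $z_n$ is a continuous function of the prices at the ancestors of $n$. The right side of the pricing equation in (5) is

$$F_n=\sum_{n'}\pi\,m(p_n,y_{n'})\big[\Gamma(p_n)p_{n'}+\zeta\,\Gamma(p_n)^\psi z_n\big].$$

Let $\omega_s(p)=\max_{s'}\sup_ym\Gamma^\psi$. Then

$$F_n\le C\,\omega_{s_n}(p_n)(1+z_n).\tag{A.6}$$

We choose ceilings $u_n\in(\bar p(s_n)/2,\bar p(s_n))$ by induction on the date. The ceilings of the ancestors bound $z_n$. So (A.6) and Assumption 2 let us choose $u_n$ such that $F_n<u_n$ whenever $p_n=u_n$.

The set $\prod_n[0,u_n]$ is compact and convex in the product topology, and each $F_n$ is continuous. By the Schauder–Tychonoff theorem, the map $p\mapsto(\min\{F_n,u_n\})_n$ has a fixed point. No ceiling binds there, so the fixed point is an equilibrium.

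Part (2-i) is Lemma 2 with $\gamma=0$.

For (2-ii), apply the same theorem to the map

$$p\mapsto\big(\min\{F_n,\ u_n,\ Lh_\gamma(s_n)z_n^\gamma\}\big)_n,$$

where $L$ is large. Again no ceiling $u_n$ binds at a fixed point. If $z_n>1$, the third term exceeds $\bar p(s_n)$ and does not bind. If $z_n\le1$, then $p_{n'}\le Lh_\gamma(s_{n'})z_{n'}^\gamma$ and (A.3) give

$$F_n\le L\Lambda(\gamma)h_\gamma(s_n)z_n^\gamma+Cz_n\le Lh_\gamma(s_n)z_n^\gamma,$$

provided $L(1-\Lambda(\gamma))\min h_\gamma\ge C$. So $p_n=F_n$ at every node, and we have an equilibrium with the stated bound. By (A.3) again,

$$E_0[m_1\cdots m_TP_T]\le CK_0z_0^\gamma\,\Lambda(\gamma)^T\to0.\tag{A.7}$$

There is therefore no bubble.

For (2-iii), apply (2-ii) with $\gamma\uparrow\gamma^*$. This gives $\liminf\log\underline p/\log z\ge\gamma^*$. If $\gamma^*<1$, convexity of $\log\Lambda$ gives $\Lambda>1$ on $(\gamma^*,1]$, and Lemma 2 with $\gamma\downarrow\gamma^*$ gives the reverse bound. If $\gamma^*=1$, the reverse bound follows from $p_t\ge cz_t$ for $z_t\le1$. That inequality comes from Step 1 of Lemma 2, which holds for any $\varepsilon>0$, together with $y_{t+1}\ge z_{t+1}$. ∎

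### A5. Proof of Proposition 3

*Existence.* Since $\Lambda(0)>1$, a small positive multiple $f$ of $h_0$ satisfies $f<\bar p/2$ and

$$\sum_{s'}\pi(s,s')M(f(s),f(s'))f(s')>f(s)\quad\text{for all }s.$$

On $\prod_n[f(s_n),u_n]$, take a fixed point of the map $p\mapsto(\max\{f(s_n),\min\{F_n,u_n\}\})_n$. Because $My$ is nondecreasing in $y$, $p_n=f(s_n)$ would imply $F_n>f(s_n)$. So neither bound binds, and we have an equilibrium with $p_t\ge f(s_t)$. The floor $f$ does not depend on $z_0\ge0$.

*Uniqueness.* Let $\tilde p$ be an equilibrium with $\tilde p_t\ge c$. Let $p$ be any equilibrium on the same probability space with the same initial condition. Suppose that $P_0\ge\rho\tilde P_0$ with positive probability, for some $\rho>1$. Put $j=e^{kc(\rho-1)}>1$ and define

$$\mathcal A_t=\{K_t\le\tilde K_t,\quad P_t\ge\rho\tilde P_t,\quad p_t\ge j^t\tilde p_t\}.$$

We show that if $\mathcal A_t$ has positive probability, so does $\mathcal A_{t+1}$.

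On $\mathcal A_t$ we have $p_t\ge\rho\tilde p_t$. Write $y$, $\tilde y$ for the date $t+1$ values, and $Y=P_{t+1}+D_{t+1}$. By (5), with positive conditional probability,

$$\frac{M(p_t,y)\,y}{M(\tilde p_t,\tilde y)\,\tilde y}\ge\frac{p_t}{\tilde p_t},\qquad\text{equivalently}\qquad\frac{m(p_t,y)\,Y}{m(\tilde p_t,\tilde y)\,\tilde Y}\ge\frac{P_t}{\tilde P_t}.$$

By Assumption 3, the first inequality forces $y>\tilde y$. Then $m(p_t,y)\le m(\tilde p_t,\tilde y)$, and the second inequality gives $Y/\tilde Y\ge\rho$.

Also $K_{t+1}\le\tilde K_{t+1}$, so $D_{t+1}\le\tilde D_{t+1}$. It follows that $P_{t+1}/\tilde P_{t+1}\ge Y/\tilde Y\ge\rho$, and hence

$$\frac{p_{t+1}}{\tilde p_{t+1}}\ge\frac{y}{\tilde y}\ge\frac{p_t}{\tilde p_t}\cdot\frac{M(\tilde p_t,\tilde y)}{M(p_t,y)}\ge\frac{p_t}{\tilde p_t}\,e^{k(p_t-\tilde p_t)}\ge j^{t+1}.$$

So every $\mathcal A_t$ has positive probability. This contradicts $p_t/\tilde p_t\le\max\bar p/c$. We conclude that $P_0\le\tilde P_0$.

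If both equilibria are speculative, symmetry gives $P_0=\tilde P_0$. Then $K_1=\tilde K_1$, and induction gives equality at all dates. The equilibrium constructed above can be realized on any probability space carrying the chain, so this also excludes speculative sunspot equilibria. Continuations of a speculative equilibrium are speculative, so $p_t=p^S(s_t,z_t)\ge f(s_t)$.

*Convergence.* By (A.6) and Assumption 2, $p_t$ stays uniformly below $\bar p(s_t)$ when $z_t\le1$. Hence $z_{t+1}\le Cz_t$ at such dates.

Take any sequence $z_0\to0$. At each fixed node the rent share tends to zero. By a diagonal argument, every subsequence of the corresponding equilibria has a further subsequence converging at every node. The limit is an equilibrium with zero rents and floor $f$. By uniqueness it is $p^B$. ∎

### A6. Proof of Proposition 4

Part (4-i) follows from (A.7) with $\gamma=0$, because $p_t$ is bounded in every equilibrium.

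Now let $\Lambda(0)>1$ and consider the speculative equilibrium. Let $\hat Q$ be the law with transition probabilities $\pi M(p_t,y_{t+1})y_{t+1}/p_t$, which sum to one by (5). Telescoping and bounded convergence give

$$\frac{B_0}{P_0}=E^{\hat Q}\left[\prod_{t\ge1}\Big(1+\frac{z_t}{p_t}\Big)^{-1}\right].\tag{A.8}$$

Since $p_t$ is bounded above and away from zero, there is a bubble if and only if $\hat Q(\sum_tz_t<\infty)>0$.

By Proposition 3, Lemma 1 applies under $\hat Q$, with $q=q^B$ and $\varphi=\log H(p^B)$. If $\kappa<0$ and $z_0$ is small, $z_t$ decays geometrically with positive probability, so there is a bubble. If $\kappa>0$, then $z_t$ almost surely fails to converge to zero, so there is none.

For (4-ii), it remains to show that $\kappa<0$. Assumption 3 makes (A.3) strict at $(p^B(s),p^B(s'))$. By (7), the matrix $[\pi MH^\gamma]$ evaluated there is diagonally similar to $[q^BH^\gamma]$. By Jensen's inequality, the spectral radius of the latter is at least $e^{\gamma\kappa}$. So $\Lambda(\gamma)>e^{\gamma\kappa}$ on $[0,1]$, and $\Lambda_{\min}<1$ forces $\kappa<0$. The bubbleless equilibrium comes from (2-ii).

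For (4-iii), it remains to show that every equilibrium is speculative. If $z_t\le1$, use (2-i). If $z_t>1$, then $y_{t+1}\ge H(p_t)z_t\ge\min e^\xi$. Since $My$ is nondecreasing in $y$, (5) implies that either $p_t>\delta_1$ or $p_t\ge c$. Proposition 3 then gives uniqueness. ∎

### A7. Proof of Proposition 5

For (5-i), take the equilibrium of (2-ii), in which $p_t\le Cz_t^\gamma$ with $\gamma>0$. Apply Lemma 1(a) with $q=\pi$ and $\varphi=\xi$. With probability tending to one as $z_0\to0$, we get $z_t\to0$ and hence $p_t\to0$. Equation (3) and the ergodic theorem then give the growth rate $\bar g$.

For (5-ii), the equilibrium is unique by (4-iii), and $p_t\ge f(s_t)$ by A5. So (3) and the ergodic theorem give the claim, with $\bar g-\Delta$ equal to the stationary mean of $\log(a-bf)$.

For (5-iii), choose $f$ as in A5 at $\theta^x=\theta^*$. The inequalities defining $f$ are strict, so the same $f$ works for nearby $\theta^x$. Since $b$ is continuous and positive at $\theta^*$, $\Delta$ is bounded away from zero in that neighborhood. ∎
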